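\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tho}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\O{\Omega}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cP{\mathcal P}
\def\cB{\mathcal B}
\def\ve{\varepsilon}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\mint{{-}\hspace{-1.05em}\int}
\title{\bf Integrability with every exponent of the second derivatives of
solutions to the singular $p$-Laplacean parabolic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small We consider the singular $p$-Laplacean
parabolic system in a bounded $C^2$ domain $\O\subset\R^n$, with initial data in
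$L^2(\O)$. For $n\le3$ and $\frac32\le p<2$ we prove that the solution belongs to
$L^\infty(\ve,T;W^{2,q}(\O))$ for every finite $q$. In all sufficiently large
dimensions we get the same conclusion for $\frac{2n}{n+2}<p<2$, and the threshold
$\frac{2n}{n+2}$ is sharp. In every dimension, for $p>\frac{2n}{n+2}$, we reach
all $q<1+\frac1{2(2-p)^2}$. No convexity of $\O$ is required, and no condition on
its Calder\'on--Zygmund constants.}

\vskip0.2cm
\noindent Keywords: singular parabolic system, $p$-harmonic maps, second
derivatives, regularity up to the boundary.

\section{Introduction}

We are concerned with the second spatial derivatives of the solution of
\begin{equation}\label{PF}
\begin{aligned}
u_t-\nabla\cdot(|\nabla u|^{p-2}\nabla u)&=0&&\text{in }(0,T)\times\O,\\
u&=0&&\text{on }(0,T)\times\pa\O,\\
u(0,\cdot)&=u_\circ&&\text{in }\O.
\end{aligned}
\end{equation}
Throughout, $1<p<2$, $\O\subset\R^n$ is a bounded domain of class $C^2$, $n\ge2$,
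the field $u$ takes values in $\R^N$ with $N\ge1$ arbitrary, and
$u_\circ\in L^2(\O)$. We ask for which exponents $q$ one has
\begin{equation}\label{W}
u\in L^\infty(\ve,T;W^{2,q}(\O))\qquad\text{for all }\ve>0 .
\end{equation}

For the H\"older continuity of $\nabla u$ we refer to \cite{CDB,DB}, and for
second-order estimates in $L^2$ to \cite{CiMa}. Property \eqref{W} was obtained
by Crispo and Maremonti \cite[Theorems 1.2 and 1.3]{CM}. Their assumptions include
$p>\max\{\frac32,\frac{2n}{n+2}\}$, and either the convexity of $\O$ or a lower
bound on $p$ depending on $\O$. Their exponent $q$ never exceeds
\begin{equation}\label{old}
\frac{7-3p}{4-2p}=\frac32+\frac1{2(2-p)}.
\end{equation}
Later Crispo, Grisanti and Maremonti \cite{CGM} proved, for $p>\frac{2n}{n+2}$,
property \eqref{W} with $q=2$, and $u_t\in L^\infty(\ve,T;L^q(\O))$ for
$q\le2+\frac{4(p-1)}{(2-p)^2}$. For these $q$ they get \eqref{W} under a condition
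of the form $(2-p)\,C(q)<1$, where $C(q)$ is the best constant in
$\|D^2v\|_q\le C(q)\|\Delta v\|_q$; see also \cite{BC}. Since $C(q)$ grows linearly
in $q$, the admissible exponents are again of order $(2-p)^{-1}$.

Let us describe the method. We do not absorb the nonlinear term in a linear $L^q$
estimate. We show instead that \eqref{W} is governed by the order of vanishing of
$\nabla v$ at the critical points of a $p$-harmonic map $v$. In particular, all
finite $q$ are reached when this order is at least one. Behn, Diening and Nowak
\cite{BDN} have recently conjectured that $p$-harmonic maps are of class $C^2$ for
$p<2$. They prove it for planar systems with $p\ge\frac76$ and, in the scalar case
only, for $n=3$, $p\ge\frac43$ and for $n=4$, $p\ge\frac{200}{101}$. For systems in
dimension $n\ge3$ we need new bounds on the order, and these are the core of the
paper.

\begin{defi}
A solution of \eqref{PF} is a field
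$u\in C([0,T];L^2(\O))\cap L^p(0,T;W^{1,p}_0(\O))$ with $u(0)=u_\circ$ which
satisfies the system in the sense of distributions.
\end{defi}

The solution exists for every $T$ and is unique \cite{Lions}, so it is the one
studied in \cite{CM,CGM}. Our main results are the following two theorems.

\begin{tho}\label{T1}
Let $n\le3$ and $\frac32\le p<2$. Then the solution of \eqref{PF} satisfies, for
all $\ve>0$,
\begin{equation}\label{all}
\begin{gathered}
u\in L^\infty(\ve,T;W^{2,q}(\O))\quad\text{for every }q<\infty,\\
|\nabla u|^{2-p}u_t\in L^\infty((\ve,T)\times\O).
\end{gathered}
\end{equation}
\end{tho}

\begin{tho}\label{T2}
There is an absolute constant $p_*<2$, independent of $n$, $N$ and $\O$, such that
\eqref{all} holds whenever $\max\{p_*,\frac{2n}{n+2}\}<p<2$. In particular, there
is $n_*$ such that, for $n\ge n_*$, \eqref{all} holds in the whole range
$\frac{2n}{n+2}<p<2$.

If $1<p<\frac{2n}{n+2}$, there is $u_\circ\in L^2(\O)$ for which \eqref{W} fails
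for all $q>\frac n2$.
\end{tho}

For the other values of $n$ and $p$ we have an explicit range of exponents. We set
\begin{equation}\label{s}
s:=\frac{2p}{p-2\sqrt{p-1}}=\frac{2p\,(1+\sqrt{p-1})^2}{(2-p)^2}.
\end{equation}

\begin{tho}\label{T3}
Let $n\ge2$ and $\frac{2n}{n+2}<p<2$. Then $u_t\in L^\infty(\ve,T;L^s(\O))$ for all
$\ve>0$. Moreover \eqref{W} holds for some $q>2$, and for every
$$q<1+\frac1{2(2-p)^2}.$$
\end{tho}

By Sobolev's embedding we get at once

\begin{coro}
Whenever \eqref{all} holds, $u\in L^\infty(\ve,T;C^{1,\lambda}(\overline\O))$ for
all $\lambda<1$ and $\ve>0$.
\end{coro}

Thus, for $n\le3$ and for $n\ge n_*$, the bound \eqref{old} is removed on the whole
range of $p$ considered in \cite{CM}. In the other dimensions Theorem \ref{T3}
improves it on that whole range. We do not prove \eqref{all} for all $n$ and all
$p>\frac{2n}{n+2}$, which is the natural conjecture. In particular, for
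$4\le n<n_*$ and $p\le p_*$ we only have Theorem \ref{T3}, and we have not computed
$p_*$ and $n_*$.

The paper is organized as follows. Sec.\,2 contains the notations and some tools.
In Sec.\,3 we bound the order of vanishing for $n\le3$. The integral identities
used there, coming from the div--curl structure and from the stress tensor, are
also the basis of \cite{BDN}; the new point is a pointwise inequality valid for
systems. In Sec.\,4 we use Hermite expansions to get bounds which do not depend on
the dimension. A comparison with harmonic quadratics was made in \cite{LL,Oh}, for
scalar solutions and for $p>2$ in a neighbourhood of $2$ depending on $n$. In
Sec.\,5 we deduce global $W^{2,q}$ estimates for the elliptic system. In Sec.\,6 we
estimate $u_t$ and prove the theorems. The proof of a standard lemma is postponed
to the appendix.

\section{Notations and some auxiliary results}

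We set
$$\sigma:=2-p,\qquad m:=p-1=1-\sigma .$$
The columns of $\xi\in\R^{N\times n}$ are denoted by $\xi_i\in\R^N$. Vectors and
tensors carry the Euclidean norm, $\xi:\eta$ is the scalar product of matrices, and
repeated indices are summed. We write $S(\xi)=|\xi|^{p-2}\xi$ and
$V(\xi)=|\xi|^{\frac{p-2}2}\xi$. The mean of $f$ on $D$ is $(f)_D$, and $kQ$ is the
cube concentric with $Q$ and $k$ times as large. A map $v\in W^{1,p}_{loc}$ is
\emph{$p$-harmonic} if $\nabla\cdot S(\nabla v)=0$. The following facts are
classical \cite{AF,DSV}.

\begin{lemma}\label{Lhom}
There are $c$ and $\beta>0$, depending on $n,N,p$, with the following property. If
$v$ is $p$-harmonic in $B_r$, then $\nabla v\in C^{0,\beta}_{loc}\cap W^{1,2}_{loc}$,
$v$ is smooth where $\nabla v\ne0$, $V=V(\nabla v)\in W^{1,2}_{loc}$, and for
$\rho\le r$
\begin{equation}\label{hom}
\begin{gathered}
\sup_{B_{r/2}}|\nabla v|^p\le c\,(|\nabla v|^p)_{B_r},\\
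\mint_{B_\rho}|V-(V)_{B_\rho}|^2\le c\Big(\frac\rho r\Big)^{2\beta}
\mint_{B_r}|V-(V)_{B_r}|^2 .
\end{gathered}
\end{equation}
\end{lemma}

To treat the boundary we allow a symmetric $n\times n$ matrix $H(x)$ of
coefficients, with $\Lambda^{-1}I\le H\le\Lambda I$ and $|\nabla H|\le\Lambda$, and
we consider
\begin{equation}\label{EH}
\nabla\cdot S_H(x,\nabla w)=f,\qquad
S_H(x,\xi):=(\xi H(x):\xi)^{\frac{p-2}2}\,\xi H(x).
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{Lloc}
Let $Q$ be a unit cube, and let $w$ solve \eqref{EH} in $3Q$, with
$\|\nabla w\|_p+\|f\|_{s_1}\le\Lambda$ for some $s_1>n$. Then
$\|\nabla w\|_{C^{0,\beta}(2Q)}\le c$, where $c$ and $\beta\in(0,1)$ depend only on
$n,N,p,s_1,\Lambda$. If moreover $|\nabla w|\ge\frac12$ in $2Q$, then for
$2\le q<\infty$
$$\|D^2w\|_{L^q(Q)}\le c(q)\,(1+\|f\|_{L^q(2Q)}).$$
\end{lemma}

Let $v$ be $p$-harmonic. Where $\nabla v\ne0$ we set
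$$\nu=\frac{\nabla v}{|\nabla v|},\qquad M_{ik}=\nu_i\cdot\nu_k,\qquad
g=\nabla\log|\nabla v|,\qquad h=g-\sigma Mg .$$
Note that $0\le M\le I$ and ${\rm tr}\,M=1$.

\begin{lemma}
Where $\nabla v\ne0$ we have
\begin{gather}
\nu_i\cdot\pa_i\nu_k=(g-Mg)_k,\qquad
\nu_i\cdot\pa_i\nu_k-\nu_k\cdot\pa_i\nu_i=h_k,\label{alg}\\
2|\nabla\nu|^2\ge|g|^2-Mg\cdot g .\label{kato}
\end{gather}
If all terms are extended by zero to $\{\nabla v=0\}$, then in the sense of
distributions
\begin{align}
\nabla\cdot(|\nabla v|^p\,h)&=|\nabla v|^p\,(|\nabla\nu|^2+m|g|^2),\label{boch}\\
\nabla\cdot(|\nabla v|^p\,Mx)&=|\nabla v|^p\,(1+x\cdot g).\label{poh}
\end{align}
\end{lemma}

\begin{proof}
The symmetry of $D^2v$ and the system give
$$\pa_i\nu_k-\pa_k\nu_i=g_k\nu_i-g_i\nu_k,\qquad \pa_i\nu_i=-m\,\nu g .$$
Since $\nu:\pa_k\nu=0$ and $\sum_{i<k}|g_k\nu_i-g_i\nu_k|^2=|g|^2-Mg\cdot g$, we get
\eqref{alg} and \eqref{kato}. Every field $V\in W^{1,2}_{loc}$ satisfies
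\begin{equation}\label{null}
\pa_k(V_i\cdot\pa_iV_k-V_k\cdot\pa_iV_i)
=|\nabla V|^2-\sum_{i<k}|\pa_iV_k-\pa_kV_i|^2-|\pa_iV_i|^2 .
\end{equation}
Take $V=|\nabla v|^{p/2}\nu$, and recall that $\nabla V=0$ a.e. on $\{V=0\}$. The
bracket on the left is $|\nabla v|^ph_k$. The three terms on the right are
$|\nabla v|^p$ times
$$|\nabla\nu|^2+\tfrac{p^2}4|g|^2,\qquad\tfrac{\sigma^2}4(|g|^2-Mg\cdot g),\qquad
\tfrac{\sigma^2}4Mg\cdot g .$$
As $p^2-\sigma^2=4m$, this is \eqref{boch}. Finally
$|\nabla v|^pM_{ik}=V_i\cdot V_k\in W^{1,1}_{loc}$ and $\pa_iM_{ik}=(g-pMg)_k$, which
gives \eqref{poh}.
\end{proof}

\begin{defi}
The \emph{order} of a point $x_\circ$ with $\nabla v(x_\circ)=0$ is the supremum of
the numbers $a$ such that $|\nabla v(x)|=O(|x-x_\circ|^a)$ as $x\to x_\circ$. We
denote by $\alpha_\circ=\alpha_\circ(n,N,p)$ the largest number in $[0,1]$ which
does not exceed the order of any critical point of any $p$-harmonic map.
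\end{defi}

By Lemma \ref{Lhom}, $\alpha_\circ>0$. In Secs.\,3 and 4 we suppose that $v$ has a
critical point of order $\alpha\in(0,1)$. After a translation, a dilation and a
cut-off, we may assume that this point is the origin, that $v$ is $p$-harmonic in
$B_1$, and that $v\in C^1\cap W^{2,2}(\R^n)$ has compact support. The following
lemma allows us to compute as if $\nabla v$ were homogeneous of degree $\alpha$.
Here $\gamma$ is the standard Gaussian measure on $\R^n$.

\begin{lemma}\label{Lcut}
Let $F$ be either of the functions
$$F_1(\tau)=e^{-p\alpha\tau}\!\int_{|x|=1}|\nabla v(e^\tau x)|^p,\qquad
F_2(\tau)=e^{-2\alpha\tau}\!\int_{\R^n}|\nabla v(e^\tau x)|^2d\gamma .$$
There are Lipschitz functions $\phi_k$, compactly supported in $(-\infty,-k]$, such
that
$$0\le\phi_k\le e^{-\tau},\qquad\int\phi_k^2F\,d\tau=1,\qquad
\int(\phi_k')^2F\,d\tau\to0 .$$
\end{lemma}

\begin{proof}
For every $\delta>0$ we have
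$$\int_{-\infty}^0e^{\delta\tau}F\,d\tau<\infty,\qquad
\int_{-\infty}^0e^{-\delta\tau}F\,d\tau=\infty .$$
The first claim follows from $|\nabla v|\le c_a|x|^a$ for $0<a<\alpha$. If the
second failed, we would have $(|\nabla v|^p)_{B_r}=O(r^{pa})$ for some $a>\alpha$,
and by \eqref{hom} the order would exceed $\alpha$.

For $k\ge1$ and $l>k+1$ set
$\psi_l(\tau)=\min\{1,(-\tau-k)_+\}\,e^{(l-|\tau+l|)/k}$. Then
$I_l=\int\psi_l^2F$ is finite and tends to infinity with $l$, while
$\int(\psi_l')^2F\le2k^{-2}I_l+c_k$. We take $l$ large, cut $\psi_l$ off far to the
left, and normalize.
\end{proof}

\section{A crucial estimate: critical points for $n\le3$}

\begin{prop}\label{P3}
If $n\le3$ and $p\ge\frac32$, then $\alpha_\circ=1$.
\end{prop}

\begin{proof}
Adding a dummy variable, we may assume $n=3$. Suppose that the origin has order
$\alpha<1$. Let $r=|x|$. At each point we use an orthonormal basis $e_1,e_2,e_3$
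with $e_3=x/r$, and we set
$$\theta=M_{33},\quad\omega=(M_{13},M_{23},0),\quad G=(g_1,g_2,0),\quad
|\nabla'\nu|^2=|\pa_1\nu|^2+|\pa_2\nu|^2 .$$
Since $M\ge0$ and ${\rm tr}\,M=1$,
\begin{equation}\label{om}
|\omega|^2\le\theta(1-\theta),\qquad MG\cdot G\le(1-\theta)|G|^2 .
\end{equation}

\underline{\it Integral relations} - With $\phi_k$ given by Lemma \ref{Lcut} for
$F_1$, define
$$\la\Psi\ra=\int_{\{\nabla v\ne0\}}\phi_k^2(\log r)\,r^{-3-p\alpha}\,
|\nabla v|^p\,\Psi\,dx ,$$
so that $\la1\ra=1$. If $\nabla\cdot(|\nabla v|^pZ)=|\nabla v|^p\Psi$, then
integration by parts and Schwarz's inequality give, as $k\to\infty$,
\begin{equation}\label{ibp}
\la r^l\Psi\ra=(3+p\alpha-l)\la r^{l-1}Z_3\ra+o(1)\la r^{2l-2}|Z|^2\ra^{\frac12}.
\end{equation}
We use this with $Z=x$ and $l=0$, with \eqref{poh} and $l=0$, and with
\eqref{boch} and $l=2$. The last choice shows in particular that
$\la r^2(|\nabla\nu|^2+|g|^2)\ra$ stays bounded.

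From now on we \emph{multiply $g$, $G$, $h$ and $\nabla\nu$ by $r/\alpha$}, keeping
the same names. This does not affect \eqref{alg}. We also omit terms $o(1)$. With
$J=\la h_3\ra$, the three relations read
\begin{gather}
\la g_3\ra=1,\qquad\la\theta\ra=\frac{1+\alpha}{3+p\alpha},\label{R1}\\
\la|\nabla\nu|^2+m|g|^2\ra=\Big(p+\frac1\alpha\Big)J .\label{R2}
\end{gather}
In particular
\begin{equation}\label{J}
\frac J\alpha\ge\frac m{1+p}\ge\frac15 .
\end{equation}
We need one more relation:
\begin{equation}\label{R3}
\la|\nabla'\nu|^2+\tfrac{p^2}4|G|^2\ra\ge\frac{2J}\alpha .
\end{equation}
To prove it, note that the flux through $\pa B_r$ of the bracket in \eqref{null}
involves only $V$ and its tangential derivatives. Hence, for a.e. $r$, it does not
change if $V$ is replaced by the harmonic extension $\widetilde V$ of
$V|_{\pa B_r}$. By \eqref{null} the flux is therefore at most
$$\int_{B_r}|\nabla\widetilde V|^2\le\frac r2\int_{\pa B_r}|\nabla'V|^2 ,$$
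where we expanded in spherical harmonics and used $2j\le j(j+1)$. Integration in
$r$ gives \eqref{R3}.

Set $K=5/\sigma\ge10$, $z=g_3-1$ and $y=(Mg)_3=\theta(1+z)+\omega\cdot G$. Then
$\la z\ra=0$ and $J=1-\sigma\la y\ra$. We multiply \eqref{R2} by $K$ and subtract
$K-1$ times \eqref{R3}. The right-hand side becomes
$(Km+2)J-(K-2)(1-\alpha)J/\alpha$. Using \eqref{J}, we obtain
\begin{multline}\label{comb}
\Big\la|\nabla'\nu|^2+K|\pa_3\nu|^2+Kmz^2+\Big(m-\frac{\sigma(5-\sigma)}4\Big)|G|^2
+(3m+2)y\Big\ra\\ \le2-\tfrac85(1-\alpha).
\end{multline}

\underline{\it A pointwise inequality} - For $i=1,2,3$ consider the matrices
$$\Xi_i=(\nu_i\otimes e_3-M_{i3}\,\nu)+m\,(\nu_i\otimes G-\nu G\otimes e_i).$$
By \eqref{alg}, $\pa_i\nu:\Xi_i=g_3-y+m\,h\cdot G$. For fixed $i$, the two brackets
have squared norms $M_{ii}-M_{i3}^2$ and $M_{ii}|G|^2+MG\cdot G-2G_i(MG)_i$. The
second bracket is orthogonal to $\nu$, and the scalar product of the two is
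$-\delta_{i3}\,\omega\cdot G$. Hence, by \eqref{om},
\begin{align*}
|\Xi_1|^2+|\Xi_2|^2&=1-\theta-|\omega|^2+m^2(1-\theta)|G|^2,\\
|\Xi_3|^2&\le\theta(1-\theta)-2m\,\omega\cdot G+m^2|G|^2,\\
h\cdot G&\ge(m+\sigma\theta)|G|^2-\sigma(1+z)\,\omega\cdot G .
\end{align*}
We insert these in the elementary inequality
$$|\nabla'\nu|^2+K|\pa_3\nu|^2\ge2\,\pa_i\nu:\Xi_i-|\Xi_1|^2-|\Xi_2|^2-K^{-1}|\Xi_3|^2 .$$
Then \eqref{comb} gives
\begin{equation}\label{fin}
(3m+1)\la\theta\ra-1+\tfrac85(1-\alpha)+\la R_1+R_2+R_3\ra\le0,
\end{equation}
where
\begin{align*}
R_1&=\tfrac12Kmz^2+3m(\theta-\tfrac12)z-\tfrac\sigma5\,\theta(1-\theta),\\
R_2&=\tfrac12Kmz^2-2m\sigma z\,\omega\cdot G+\tfrac1{10}m\sigma^3|G|^2,\\
R_3&=|\omega|^2+b\,\omega\cdot G+a|G|^2+(1-\sigma^2)\,\theta|G|^2,
\end{align*}
and
$$b=m(3-\tfrac85\sigma),\qquad
a=m+m^2-\tfrac14\sigma(5-\sigma)-\tfrac15\sigma m^2-\tfrac1{10}m\sigma^3 .$$

\underline{\it Conclusion} - Recall that $\sigma\le\frac12$. Minimizing in $z$, and
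using $m\sigma\le\frac14$ and $|\omega|^2\le\frac14$, we find
$$R_1\ge-\tfrac9{40}(\theta-\tfrac12)^2-\tfrac1{10}\theta(1-\theta)\ge-\tfrac9{160},
\qquad R_2\ge0 .$$
Next, $0<b=3-4.6\,\sigma+1.6\,\sigma^2\le2(1.3-1.9\,\sigma)+0.4$, and
\begin{align*}
a&=2-4.45\,\sigma+1.65\,\sigma^2-0.3\,\sigma^3+0.1\,\sigma^4\\
&\ge2-4.45\,\sigma+1.5\,\sigma^2\ge(1.3-1.9\,\sigma)^2 .
\end{align*}
Indeed the last difference, $0.31+0.49\,\sigma-2.11\,\sigma^2$, is concave and is
positive at $0$ and at $\frac12$. Therefore, by \eqref{om},
$$R_3\ge\tfrac34\theta|G|^2-\tfrac25|\omega||G|\ge-\tfrac4{75}(1-\theta).$$
Since $\la\theta\ra\ge\frac13$, we get $\la R_3\ra\ge-\frac8{225}$. Finally, by
\eqref{R1},
$$\la\theta\ra=\frac2{3+p}-\frac{(3-p)(1-\alpha)}{(3+p)(3+p\alpha)}
\ge\frac2{4+m}-\frac{1-\alpha}9,$$
so that
$$(3m+1)\la\theta\ra-1\ge\frac{5m-2}{4+m}-\frac49(1-\alpha)\ge\frac19-\frac49(1-\alpha).$$
The left-hand side of \eqref{fin} is thus at least
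$\frac19-\frac9{160}-\frac8{225}=\frac{139}{7200}$. This is a contradiction.
\end{proof}

\section{Critical points in arbitrary dimension}

Suppose again that the origin has order $\alpha<1$. With $\phi_k$ given by Lemma
\ref{Lcut} for $F_2$, set
$$w(\tau,x)=\phi_k(\tau)\,e^{-(1+\alpha)\tau}\,v(e^\tau x).$$
In this section $\nabla$ acts on $x$, and $\E$ is the integral in $d\gamma(x)$. The
symbols $\int$, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $d\tau\,d\gamma$, and $o(1)$
refers to $k\to\infty$. Let $L=x\cdot\nabla-\Delta$, and let $w=\sum_{j\ge0}w_j$,
$Lw_j=jw_j$, be the Hermite expansion of $w$. We set
$$a_j=\|w_j\|^2,\qquad U=Lw,\qquad X=D^2w,\qquad A=A(\tau)=\E X,\qquad X'=X-A .$$
We regard $X$ as the family of the matrices $X_i=\pa_i\nabla w$, and similarly for
$A$. Then $\nabla w_2=Ax:=x_iA_i$, and
\begin{gather*}
\|\nabla w\|^2=\sum ja_j=1,\qquad\|U\|^2=\sum j^2a_j,\\
\|X\|^2=\|U\|^2-1,\qquad\|X'\|^2=\sum_{j\ge3}j(j-1)a_j .
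\end{gather*}
Let now $\nu=\nabla w/|\nabla w|$, with $\nu=0$ where $\nabla w=0$, and
$M_{il}=\nu_i\cdot\nu_l$. For two such families $Y,Z$ we define
\begin{gather*}
g^Y_i=\nu:Y_i,\qquad\cP Y=\nu g^Y,\\
\cB(Y,Z)=(I-M)g^Y\cdot g^Z+M_{il}\,(Y_i:Z_l-g^Y_ig^Z_l).
\end{gather*}
The matrix $(Y_i:Y_l-g_i^Yg_l^Y)$ is nonnegative and $0\le M\le I$. Hence the
symmetric form $\cB$ satisfies
\begin{equation}\label{B}
0\le(I-M)g^Y\cdot g^Y\le\cB(Y,Y),\qquad\cB(Y,Y)+|\cP Y|^2\le|Y|^2 .
\end{equation}
We set $b^2=\int\cB(A,A)$, $b\ge0$.

\begin{lemma}
We have $\|\Delta w-\sigma\cP X\|=o(1)$, $\|U\|^2\le\frac2m+o(1)$, and
\begin{gather}
(U,\cP A)=\int\cB(X,A),\label{key}\\
\sum_{j\ge1}j(j-1-\alpha)a_j+\frac\sigma2\,b^2\le\sigma\|X'\|\,\|U\|+o(1),\label{I}\\
\sum_{j\ge1}(j-1-\alpha)^2a_j\le\sigma^2\|\cP X-\E\cP X\|^2+o(1).\label{II}
\end{gather}
\end{lemma}

\begin{proof}
The system says that $\Delta w=\sigma\cP X$ a.e. in $\{|x|<e^{-\tau}\}$. Outside this
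set the density of $\gamma$ is at most $\exp(-e^{-2\tau}/2)$. Since $D^2v\in L^2$,
$\phi_k\le e^{-\tau}$ and $\tau\le-k$, the first claim follows. Differentiating $w$,
we get
$$\pa_\tau w=(L-1-\alpha)w+\sigma\cP X+\rho ,$$
where $\rho=\Delta w-\sigma\cP X+\phi_k'e^{-(1+\alpha)\tau}v(e^\tau x)$. Lemma
\ref{Lcut} and the Gaussian Poincar\'e inequality give $\|\rho-\E\rho\|=o(1)$. Since
$(\pa_\tau w,w_j)=0$,
$$(j-1-\alpha)a_j=-(\sigma\cP X+\rho,\,w_j),\qquad j\ge1 .$$
Bessel's inequality now yields \eqref{II}, once $\|X\|$ is known to be bounded.
Multiplying by $j$ and summing, we find
\begin{equation}\label{en}
\|U\|^2-1-\alpha=\sum_{j\ge1}j(j-1-\alpha)a_j=-\sigma(U,\cP X)+o(1)\|U\| .
\end{equation}
As $\|\cP X\|\le\|X\|\le\|U\|$, this gives the bound on $\|U\|$.

To prove \eqref{key}, replace $\nu$ for a moment by $\nabla w/R$, where
$R=(\delta+|\nabla w|^2)^{1/2}$. Then $R\,\pa_l\nu=X_l-g^X_l\nu$. Since $A$ does not
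depend on $x$ and $X$ is symmetric,
\begin{align*}
\nabla w:\nabla(\cP A)&=R\,\nu_l\cdot\pa_l(\nu_i\,g^A_i)\\
&=(I-M)g^X\cdot g^A+M_{il}(X_l:A_i-g^X_lg^A_i)=\cB(X,A).
\end{align*}
We integrate, use $(\nabla w,\nabla\psi)=(U,\psi)$, and let $\delta\to0$ by dominated
convergence. This is \eqref{key}. By \eqref{key}, \eqref{B} and $\|X'\|\le\|U\|$,
\begin{align*}
(U,\cP X)&=b^2+\int\big(\cB(X',A)+U\cdot\cP X'\big)\\
&\ge b^2-\|X'\|\,(b^2+\|U\|^2)^{\frac12}\ge\tfrac12b^2-\|X'\|\,\|U\| .
\end{align*}
Together with \eqref{en}, this proves \eqref{I}.
\end{proof}

\begin{prop}\label{P4}
For all $n$, $N$ and $p\in(1,2)$ we have $\alpha_\circ\ge1-2\sigma^2$.
\end{prop}

\begin{proof}
Set $\delta=1-\alpha$ and suppose that $\sigma^2<\delta/2$. In \eqref{I} we use
$$\sigma\|X'\|\,\|U\|\le\frac{1+\alpha}{4\alpha}\|X'\|^2
+\frac{\alpha\sigma^2}{1+\alpha}\|U\|^2 .$$
Then we add $\frac2{\alpha(1+\alpha)}$ times \eqref{II}, in which we bound the norm
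on the right by $\|X\|$. This gives $\sum_{j\ge1}c_j(\sigma^2)a_j\le o(1)$, where
each $c_j$ is an affine function with slope at most $-\frac\alpha{1+\alpha}j^2$.
Since $\sum ja_j=1$, we reach a contradiction if $c_j(\delta/2)\ge0$ for all $j$. Now
$$c_1(\delta/2)=\frac{\alpha\delta}{2(1+\alpha)},\qquad c_2(\delta/2)=0 ,$$
and for $j\ge3$
\begin{align*}
\frac{c_j(\delta/2)}{j(j-1)}={}&\frac{j-1-\alpha}{j-1}-\frac{1+\alpha}{4\alpha}
-\frac{\alpha\delta}{2(1+\alpha)}\,\frac j{j-1}\\
&+\frac2{\alpha(1+\alpha)}\Big(\frac{(j-1-\alpha)^2}{j(j-1)}-\frac\delta2\Big).
\end{align*}
Each term is nondecreasing in $j$, and for $j=3$ the sum equals
$$\frac{1+2\alpha-2\alpha^2+3\alpha^3}{12\,\alpha(1+\alpha)}>0 .\qedhere$$
\end{proof}

So far we have discarded the term $b^2$ in \eqref{I}. To use it we need a lemma on
quadratic maps. We denote by $\cP_\circ$ and $\cB_\circ$ the expressions $\cP$ and
$\cB$ with $\nu$ replaced by $\nu_\circ=Ax/|Ax|$. \emph{In the rest of this section
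$c$ denotes absolute constants.}

\begin{lemma}\label{Lq}
For each $\tau$ with $A\ne0$, and each $\delta>0$,
\begin{gather}
\gamma\{|Ax|\le\delta|A|\}\le2\delta,\label{sb}\\
\E|\cP_\circ A-\E\cP_\circ A|^2\le c\,\delta|A|^2+c\,\delta^{-2}\,\E\cB_\circ(A,A).
\label{var}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $|A|=1$. The eigenvalues $\lambda_i\ge0$ of the matrix $(A_i:A_l)$ have
sum $1$. Hence
$\E\,e^{-|Ax|^2/(2\delta^2)}=\prod(1+\lambda_i\delta^{-2})^{-1/2}\le\delta$, and
\eqref{sb} follows.

Write $\nu=\nu_\circ$, $g=g^A$, $\Phi=\cP_\circ A=\nu g$ and
$\Gamma_{il}=A_i:A_l-g_ig_l$. Then $|g|\le1$, $0\le\Gamma\le I$, and
$\cB_\circ:=\cB_\circ(A,A)=(I-M)g\cdot g+{\rm tr}(M\Gamma)$. By the symmetry of $A$,
$$|Ax|\,\nabla\Phi=g_i(A_i-g_i\nu)+(|g|^2\nu-\nu g\otimes g)+\nu\Gamma .$$
The squared norms of the three terms are $\Gamma g\cdot g$, $|g|^2(I-M)g\cdot g$ and
${\rm tr}(M\Gamma^2)$. The last two are at most $\cB_\circ$. For the first we have
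$$|\Gamma^{\frac12}g|\le|\Gamma^{\frac12}M^{\frac12}|\,|M^{\frac12}g|+|(I-M)g|
\le2\sqrt{\cB_\circ}.$$
Thus $|Ax||\nabla\Phi|\le4\sqrt{\cB_\circ}$.

We now use the rotation argument of Maurey and Pisier \cite{Pi}. Let $x,y$ be
independent with law $\gamma$, and let $x_\vartheta=x\cos\vartheta+y\sin\vartheta$.
According to the sign of $Ax:Ay$, we have $|Ax_\vartheta|\ge\min\{|Ax|,|Ay|\}$ on
$[0,\frac\pi2]$ or on $[-\frac\pi2,0]$. Since $\Phi$ is even,
$$\min\{|Ax|,|Ay|\}\,|\Phi(x)-\Phi(y)|\le\int_{-\pi/2}^{\pi/2}|Ax_\vartheta|\,
|\nabla\Phi(x_\vartheta)\,\pa_\vartheta x_\vartheta|\,d\vartheta .$$
The pair $(x_\vartheta,\pa_\vartheta x_\vartheta)$ has the same law as $(x,y)$. So the
mean square of the right-hand side is at most $16\pi^2\,\E\cB_\circ$. On the set
where the minimum is at most $\delta$ we use \eqref{sb} and $|\Phi|\le1$. This gives
\eqref{var}.
\end{proof}

\begin{prop}\label{P5}
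There is an absolute constant $\sigma_*\in(0,\frac12]$ such that $\alpha_\circ=1$
whenever $\sigma\le\min\{\sigma_*,\frac4n\}$.
\end{prop}

\begin{proof}
Suppose that $\alpha<1$. By Proposition \ref{P4}, $\alpha\ge\frac12$. We fix $k$ so
large that all the terms $o(1)$ above are smaller than $\sigma^4$. Then
$\|X\|\le\|U\|\le c$. Set
$$d=(a_1+\|X'\|^2)^{\frac12}+\sigma^2 .$$
We have $1-\|A\|^2=\|\nabla w-Ax\|^2\le d^2$. From \eqref{II}, and then from
\eqref{I}, we get
\begin{equation}\label{d}
d^2\le c\,\sigma^2\|\cP X-\E\cP X\|^2+c\,\sigma^4\le c\,\sigma^2,\qquad b^2\le c\,d .
\end{equation}

We first bound $d$ from below. Since $x\cdot\nabla w=U+\Delta w$,
$$\|A\|^2=(\nabla w,Ax)=\int|\nabla w|\,(I-M)g^A\cdot x+(U+\Delta w,\cP A).$$
Recall that $\E|x|^2|\psi|^2\le2n\,\E|\psi|^2+4\,\E|\nabla\psi|^2$. Using this with
$\psi=\nabla w$, together with \eqref{B} and \eqref{key}, we obtain
$1-d^2\le c\,b\sqrt n+c\,\sigma$. If $\sigma_*$ is small, it follows that
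$1\le c\,nb^2$. Hence
\begin{equation}\label{low}
\sigma\le\frac4n\le c\,b^2\le c\,d .
\end{equation}

We now improve the upper bound. Since $|\nu-\nu_\circ|\le2|\nabla w-Ax|/|Ax|$,
inequality \eqref{sb} with $\delta=d^{2/3}$ gives
$$\int|A|^2|\nu-\nu_\circ|^2\le8\delta+4d^2\delta^{-2}\le c\,d^{\frac23}.$$
Let $\nu^1,\dots,\nu^N$ be the rows of $\nu$. Then
$$\cB(A,A)=|g^A|^2-2|\nu g^A|^2+\sum_{a=1}^N|\nu^a_iA_i|^2 .$$
So $\cP A$ and $\cB(A,A)$ are Lipschitz functions of $\nu$ on $\{|\nu|\le1\}$, with
constants $c|A|$ and $c|A|^2$. Consequently
$$\|\cP A-\cP_\circ A\|\le c\,d^{\frac13},\qquad
\int\cB_\circ(A,A)\le b^2+c\,d^{\frac13}\le c\,d^{\frac13}.$$
We integrate \eqref{var} in $\tau$, with $\delta=d^{1/9}$. Since $\|\cP X'\|\le d$, we
find $\|\cP X-\E\cP X\|^2\le c\,d^{1/9}$. By \eqref{d},
$d^2\le c\,\sigma^{2+1/9}$. This contradicts \eqref{low} if $\sigma_*$ is small.
\end{proof}

\section{Second derivatives for the elliptic system}

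We set
$$q_\circ:=1+\frac1{1-\alpha_\circ}\in(2,\infty].$$

\begin{prop}\label{P6}
Every $p$-harmonic map belongs to $W^{2,q}_{loc}$ for all $q<q_\circ$.
\end{prop}

\begin{proof}
Fix $a\in(0,\alpha_\circ)$. We first make the decay at critical points uniform by
compactness; compare \cite{STU}. There is $\delta_\circ>0$ with the following
property: if $v$ is $p$-harmonic in $B_1$, $|\nabla v|\le1$ and
$|\nabla v(0)|\le\delta_\circ$, then $\sup_{B_\delta}|\nabla v|\le\delta^a$ for some
$\delta\in[\delta_\circ,\frac12]$. Otherwise a sequence of counterexamples, with
$\delta_\circ\to0$, would converge in $C^1_{loc}$, up to additive constants, to a
$p$-harmonic map with a critical point of order at most $a$.

Let now $|\nabla v|\le1$ in $B_1$ and $\nabla v(0)\ne0$. We rescale and iterate this
property as long as possible. We arrive at a radius $r\le1$ with
$$\delta_\circ r^a<|\nabla v(0)|\le\sup_{B_r}|\nabla v|\le r^a .$$
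By the H\"older estimate, $|\nabla v|$ is comparable to $r^a$ on a ball of radius
comparable to $r$. The Schauder estimates then give
$|D^2v(0)|\le c\,r^{a-1}\le c\,|\nabla v(0)|^{1-1/a}$. Hence every $p$-harmonic map
satisfies, on each compact set and where $\nabla v\ne0$,
$$|D^2v|^q\le c\,\frac{|D^2v|^2}{|\nabla v|},\qquad q=2+\frac a{1-a}=1+\frac1{1-a}.$$
By \eqref{boch} and \eqref{kato}, where $\nabla v\ne0$ we have, for some $c_1>0$,
$$\nabla\cdot(|\nabla v|\,h)=|\nabla v|\,(|\nabla\nu|^2+m\sigma Mg\cdot g)
\ge c_1\frac{|D^2v|^2}{|\nabla v|}.$$
We multiply by $\zeta^2\chi(|\nabla v|)$, where $\zeta$ is a cut-off function and
$\chi$ is smooth, nondecreasing, zero near $0$, with $0\le\chi\le1$. The term with
$\chi'$ has the good sign, because $h\cdot g\ge0$. Using Young's inequality and
letting $\chi\uparrow1$, we get
$$\int_{\{\nabla v\ne0\}}\zeta^2\frac{|D^2v|^2}{|\nabla v|}\,dx
\le c\int|\nabla\zeta|^2|\nabla v|\,dx .$$
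Since $D^2v=0$ a.e. on $\{\nabla v=0\}$, the proof is complete.
\end{proof}

We transfer this regularity to the Dirichlet problem by a stopping-time argument,
in the spirit of \cite{CP}.

\begin{prop}\label{P7}
Let $s_1>n/\sigma$, $2\le q<q_\circ$ and $q_1>q$. Let $w\in W^{1,p}_0(\O)$ solve
$\nabla\cdot S(\nabla w)=f$, with $\|f\|_{s_1}\le K$. Then $\|\nabla w\|_\infty\le c$.
If moreover $\||\nabla w|^\sigma f\|_{q_1}\le K$, then $\|w\|_{2,q}\le c$. The
constants depend only on $K$, $\O$, $N$ and the exponents.
\end{prop}

\begin{proof}
\underline{\it Reduction to the interior} - Testing with $w$ bounds
$\|\nabla w\|_p$. Let $\O$ be given near a boundary point by $x_n>\psi(x')$, with
$\psi\in C^2$. Denote by $J_\delta$ a mollifier in $\R^{n-1}$, and set
$$\Psi(y)=\big(y'-y_n(J_{y_n}\nabla\psi)(y'),\ \psi(y')+y_n\big),\qquad y_n\ge0 .$$
Near $\{y_n=0\}$ this is a $C^{1,1}$ chart, and on $\{y_n=0\}$ the vector $\pa_n\Psi$
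is orthogonal to the other $\pa_i\Psi$. The map $w\circ\Psi$ solves \eqref{EH} with
$$H=(\det\nabla\Psi)^{\frac2p}\,(\nabla\Psi^T\nabla\Psi)^{-1}$$
and right-hand side $(\det\nabla\Psi)f\circ\Psi$. We have $H_{in}=0$ on $\{y_n=0\}$
for $i<n$. We extend these entries, the solution and the right-hand side as odd
functions of $y_n$, and the other entries as even functions. The result is a
solution of \eqref{EH} in a full neighbourhood, with $H$ Lipschitz.

Lemma \ref{Lloc} and a covering now bound $\nabla w$ in $C^{0,\beta}(\overline\O)$.
It remains to bound $\|D^2w\|_{L^q(Q_\circ)}$, where $Q_\circ$ is a cube of fixed
small side, $w$ solves \eqref{EH} in $3Q_\circ$, and we have bounds there for
$\nabla w$ in $C^{0,\beta}$, for $f$ in $L^{s_1}$, and for
$\widehat f=|\nabla w|^\sigma|f|$ in $L^{q_1}$.

\underline{\it Regular cubes} - Since $1-n/s_1>m$, we can fix $\eta>0$ with
$(1+\eta)m<1-n/s_1$. For a dyadic subcube $Q$ of $Q_\circ$, with side $\ell$ and
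centre $x_Q$, we set
\begin{gather*}
\mu(Q)=\Big(\mint_{3Q}|\nabla w|^p\Big)^{\frac1p}+\ell^{1+\eta},\qquad
W(Q)=|Q|\Big(\frac{\mu(Q)}\ell\Big)^q,\\
E(Q)=\Big(\mint_{3Q}|\nabla w-(\nabla w)_{3Q}|^p\Big)^{\frac1p}+\ell^{1+\eta}.
\end{gather*}
The rescaled map $w_Q(y)=(w(x_Q+\ell y)-w(x_Q))/(\ell\mu(Q))$ solves a system
\eqref{EH} with right-hand side $f_Q(y)=\ell\mu(Q)^{-m}f(x_Q+\ell y)$, and
\begin{equation}\label{fQ}
\|f_Q\|_{s_1}\le c\,\ell^{\,1-n/s_1-(1+\eta)m}.
\end{equation}
Let $Q_1$ be the unit cube centred at $0$. By Lemma \ref{Lloc}, uniformly in $Q$,
\begin{equation}\label{CQ}
\|\nabla w_Q\|_{C^{0,\beta}(2Q_1)}\le c .
\end{equation}
We call $Q$ \emph{regular} if $E(Q)\le\ve_\circ\mu(Q)$, and \emph{singular}
otherwise. By \eqref{CQ} we can fix $\ve_\circ>0$ so small that
$|\nabla w|\ge\mu(Q)/2$ in $2Q$ for every regular $Q$. For such a cube the second
part of Lemma \ref{Lloc} gives
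\begin{equation}\label{reg}
\int_Q|D^2w|^q\le c\,W(Q)+c\int_{2Q}\widehat f^{\,q}
\le c\,W(Q)+c\int_Q\mathcal M(\widehat f^{\,q}),
\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator.

\underline{\it Singular cubes} - We claim that there is $\delta_\circ>0$, depending
only on the data, with the following property. If $Q$ has side
$\ell\le\delta_\circ$, there is a dyadic number $\delta\in[\delta_\circ,\frac14]$
such that the singular dyadic subcubes $Q'\subset Q$ of side $\delta\ell$ satisfy
\begin{equation}\label{half}
\sum W(Q')\le\tfrac12W(Q).
\end{equation}
Suppose not, and take a sequence of counterexamples $(w,Q)$ with
$\delta_\circ\to0$. By \eqref{fQ} and \eqref{CQ}, along a subsequence $w_Q\to v$ in
$C^1(2Q_1)$, where $v$ is $p$-harmonic after a linear change of variables. By
Proposition \ref{P6}, $D^2v\in L^q(\frac32Q_1)$.

Fix a dyadic $\delta\le\frac14$, and go so far along the sequence that
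$|\nabla w_Q-\nabla v|\le\delta^{1+\eta}$. We work in the rescaled variables, where
$3Q'\subset\frac32Q_1$, and we set $\mu'=\mu(Q')/\mu(Q)$. If $Q'$ is singular, then
$$\ve_\circ\mu'\le\Big(\mint_{3Q'}|\nabla v-(\nabla v)_{3Q'}|^p\Big)^{\frac1p}
+3\delta^{1+\eta}.$$
By \eqref{CQ} this gives $\mu'\le c\,\delta^\beta$, and hence
$|\nabla v|\le c\,\delta^\beta$ on $3Q'$. By Poincar\'e's inequality it also gives
$(\mu'/\delta)^q\le c\,(|D^2v|^q)_{3Q'}+c\,\delta^{\eta q}$. Therefore
$$\sum\frac{W(Q')}{W(Q)}=\sum\delta^n\Big(\frac{\mu'}\delta\Big)^q
\le c\int_{\frac32Q_1\cap\{|\nabla v|\le c\delta^\beta\}}|D^2v|^q+c\,\delta^{\eta q}.$$
The right-hand side tends to zero with $\delta$, because $D^2v=0$ a.e. on
$\{\nabla v=0\}$. This is a contradiction, and the claim is proved.

\underline{\it Conclusion} - Let $Q_\circ$ have side at most $\delta_\circ$. We
subdivide it as in the claim, keep the regular subcubes, and repeat the procedure
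on the singular ones. By \eqref{half}, the sum of $W$ over all subdivided cubes is
at most $2W(Q_\circ)$. By \eqref{CQ}, the cubes kept when $Q$ is subdivided have
total weight at most $c\,\delta_\circ^{-q}W(Q)$. On a singular cube of side $\ell$
we have $|\nabla w|\le c\,\mu(Q)\le c\,\ell^\beta$. So the kept cubes, which do not
overlap, form a locally finite cover of $Q_\circ\cap\{\nabla w\ne0\}$. We sum
\eqref{reg} and use the maximal theorem in $L^{q_1/q}$ to get
$$\int_{Q_\circ\cap\{\nabla w\ne0\}}|D^2w|^q\le c .$$
Since $\nabla w$ is continuous, the fields $(1-\delta/|\nabla w|)_+\nabla w$ are
bounded in $W^{1,q}(Q_\circ)$. They converge uniformly to $\nabla w$ as
$\delta\to0$, and the estimate follows.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

Let $p>\frac{2n}{n+2}$, that is $2p/\sigma>n$. By \eqref{s},
\begin{equation}\label{sbig}
s>\frac n\sigma\,(1+\sqrt m)^2,\qquad s>\frac2{\sigma^2}.
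\end{equation}
We recall from \cite[Theorem 1.4]{CM} that in this range $u$ is bounded on
$(\ve,T)\times\O$ for all $0<\ve<T$. The next proof combines the homogeneity
argument of B\'enilan and Crandall \cite{BeCr} with an $L^s$-dissipativity
condition of the type studied in \cite{CiaMa}.

\begin{prop}\label{P8}
If $p>\frac{2n}{n+2}$, then $u_t\in L^\infty(\ve,T;L^s(\O))$ for all $\ve>0$.
\end{prop}

\begin{proof}
Let $u$ and $\widetilde u$ be two bounded solutions, and let $z=u-\widetilde u$.
Testing with $|z|^{s-2}z$, we get
$$\frac1s\frac d{dt}\|z\|_s^s=-\int_\O\int_0^1
S'(\nabla\widetilde u+\vartheta\nabla z)\nabla z:\nabla(|z|^{s-2}z)\,d\vartheta\,dx .$$
A symmetric operator with spectrum in $[a,b]$, $a>0$, turns each vector by an angle
at most $\arcsin\frac{b-a}{b+a}$. Both factors of the integrand are images of
$\nabla z$ under such operators, with $b/a=1/m$ and $b/a=s-1$. The two angles are
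therefore at most $\arcsin\frac\sigma p$ and $\arcsin\frac{s-2}s$. By \eqref{s},
$(\frac\sigma p)^2+(\frac{s-2}s)^2=1$, so their sum is at most $\frac\pi2$. Hence the
integrand is nonnegative and $\|z(t)\|_s$ is nonincreasing.

We move the origin of time to $\ve/2$, so that $u$ is bounded. For $\kappa>0$,
$\widetilde u(t)=\kappa^{-1/\sigma}u(\kappa t)$ is a solution. Thus
$$\|\kappa^{-\frac1\sigma}u(\kappa t)-u(t)\|_s\le|\kappa^{-\frac1\sigma}-1|\,\|u(0)\|_s,
\qquad\|u(t)\|_s\le\|u(0)\|_s .$$
So $u$ is locally Lipschitz with values in $L^s(\O)$, and letting $\kappa\to1$ we
get $\|u_t(t)\|_s\le\frac2{\sigma t}\|u(0)\|_s$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}} - For a.e. $t$, the map $u(t)$ solves the
elliptic system with $f=u_t(t)$. By Proposition \ref{P8} and \eqref{sbig}, we can
apply Proposition \ref{P7} with $s_1=q_1=s$, uniformly in $t\in(\ve,T)$. Hence
\begin{equation}\label{step}
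\text{\eqref{W} holds for all }q<\min\{q_\circ,s\}.
\end{equation}
This minimum is larger than $2$. By Proposition \ref{P4} and \eqref{sbig}, it is at
least $1+\frac1{2\sigma^2}$.\qed

\medskip
To go beyond the exponent $s$ we use that Proposition \ref{P7} requires the higher
integrability only of $|\nabla u|^\sigma u_t$.

\begin{prop}\label{P9}
If $p>\frac{2n}{n+2}$, $p\ge\frac76$ and $\alpha_\circ=1$, then \eqref{all} holds.
\end{prop}

\begin{proof}
Set $q=n(1+\sigma)/\sigma$ and $\lambda=1-\frac nq=\frac1{1+\sigma}$. For
$m\ge\frac16$ we have $(1+\sqrt m)^2\ge1+\sigma$, so $q<s$ by \eqref{sbig}. By
\eqref{step} and Proposition \ref{P8}, $\|u(t)\|_{2,q}$ and $\|u_t(t)\|_q$ are
bounded on $(\frac\ve2,T)$. We apply the inequality
$\|\nabla z\|_\infty\le c\|z\|_{2,q}^{1-\lambda/2}\|z\|_q^{\lambda/2}$ to
$z=u(t)-u(t')$. Together with Sobolev's embedding, it shows that $\nabla u$ is
bounded and H\"older continuous on $[\frac\ve2,T]\times\overline\O$, with exponent
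$\lambda$ in $x$ and $\frac\lambda2$ in $t$.

Let $t_\circ\in(\ve,T)$, $x_\circ\in\O$, and suppose that
$\mu=|\nabla u(t_\circ,x_\circ)|>0$. Set $r=c_1\mu^{1+\sigma}$ and
$$C=(t_\circ-\mu^\sigma r^2,t_\circ)\times(\O\cap B_r(x_\circ)).$$
If $c_1>0$ is small, independently of the point, then
$|\nabla u-\nabla u(t_\circ,x_\circ)|\le\mu/4$ in $C$. For small $\delta>0$, the
quotient $z=(u(t)-u(t-\delta))/\delta$ vanishes on $\pa\O$ and solves
$$z_t=\nabla\cdot(\mathbb A\nabla z),\qquad
\mathbb A=\int_0^1S'\big(\vartheta\nabla u(t)+(1-\vartheta)\nabla u(t-\delta)\big)\,
d\vartheta .$$
We rescale $C$ to unit size. The new coefficients $\mu^\sigma\mathbb A$ are positive
definite and H\"older continuous, and the new boundary is of class $C^2$, with bounds
independent of $\delta$ and of the point. For such linear systems the local Schauder
estimates, in the interior and at the boundary \cite{Sch}, bound the solution at the
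vertex of the cylinder by its $L^2$ norm. Thus
$$|z(t_\circ,x_\circ)|\le c\Big(\mint_C|z|^2\Big)^{\frac12}
\le c\,r^{-\frac nq}\,\|u_t\|_{L^\infty(\frac\ve2,T;L^q(\O))}\le c\,\mu^{-\sigma}.$$
Letting $\delta\to0$, we find that $|\nabla u|^\sigma u_t$ is bounded on
$(\ve,T)\times\O$. Since $q_\circ=\infty$, Proposition \ref{P7} now gives \eqref{W}
for every finite exponent.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}} - For $n\le3$ we have
$\frac32>\frac{2n}{n+2}$. It suffices to combine Propositions \ref{P3} and
\ref{P9}.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}} - Set $p_*=2-\sigma_*$. If
$p>\frac{2n}{n+2}$, then $\sigma<\frac4n$. So the first part follows from
Propositions \ref{P5} and \ref{P9}.

Let now $p<\frac{2n}{n+2}$, that is $p/\sigma<n/2$. We use a standard scaling
argument, and it is enough to take $N=1$. Let $z$ solve \eqref{PF} in the unit
ball, with a smooth datum which is nonnegative and not zero. Replacing $z$ by
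$\kappa^{-1/\sigma}z(\kappa t)$ with $\kappa$ small, we may assume that
$\|z(t)\|_\infty\ge1$ for all $t\le T$. Take disjoint balls
$B_{r_j}(x_j)\subset\O$ with $r_j\le2^{-j}$. The functions
$$z_j(t,x)=r_j^{-p/\sigma}\,z\big(t,(x-x_j)/r_j\big)$$
solve the problem in these balls, and $\|z_j(0)\|_2=c\,r_j^{n/2-p/\sigma}$. Hence
$u_\circ=\sum z_j(0)$ belongs to $L^2(\O)$. By the comparison principle, $u\ge0$ in
$\O$ and $u\ge z_j$ in $B_{r_j}(x_j)$. So $u(t)$ is unbounded for every $t\le T$, and
it cannot belong to $W^{2,q}(\O)$ with $q>\frac n2$.\qed

\begin{rem}
Proposition \ref{P9} also applies where $\alpha_\circ=1$ is known from
\cite[Theorem 1.2]{BDN}. Thus \eqref{all} holds as well for $n=2$, $p\ge\frac76$,
and for $n=3$, $N=1$, $p\ge\frac43$.
\end{rem}

\section*{Appendix}

\noindent{\bf Proof of Lemma \ref{Lloc}} - Fix a point in a neighbourhood of $2Q$.
After a linear change of variables, we may assume that $H=I$ at this point. Let
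$B_r$ be a small ball centred there, and let $v$ be the $p$-harmonic map with $v=w$
on $\pa B_r$. By minimality, $\int_{B_r}|\nabla v|^p\le\int_{B_r}|\nabla w|^p$. We
test the two systems with $w-v$, and we use $|S_H(x,\xi)-S(\xi)|\le c\,r|\xi|^{p-1}$
and Sobolev's inequality in $W^{1,1}_0$. This gives
$$\int_{B_r}|V(\nabla w)-V(\nabla v)|^2\le c\,r^\kappa\varphi(r),\qquad
\varphi(r)=\int_{B_r}(1+|\nabla w|^p),$$
where $\kappa=1-n/s_1>0$. Let
$\mathcal E(r)=\int_{B_r}|V(\nabla w)-(V(\nabla w))_{B_r}|^2$. By \eqref{hom}, for
$\rho\le r$,
$$\varphi(\rho)\le c\Big(\Big(\frac\rho r\Big)^n+r^\kappa\Big)\varphi(r),\qquad
\mathcal E(\rho)\le c\Big(\frac\rho r\Big)^{n+2\beta}\mathcal E(r)
+c\,r^\kappa\varphi(r).$$
Campanato's iteration lemma \cite[Ch.\,5]{GM} gives first
$\varphi(r)\le c_\delta r^{n-\delta}$ for every $\delta>0$, and then
$\mathcal E(r)\le c\,r^{n+\beta_1}$ for some $\beta_1>0$. Define $\xi$ by
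$V(\xi)=(V(\nabla w))_{B_r}$. By H\"older's inequality,
$$\int_{B_r}|\nabla w-\xi|^p\le c\,\mathcal E(r)^{\frac p2}\varphi(r)^{1-\frac p2}
\le c\,r^{n+\beta_2},$$
with $\beta_2>0$ if $\delta$ is small. Campanato's characterization of H\"older
spaces proves the first claim.

If $|\nabla w|\ge\frac12$ in $2Q$, the system is uniformly elliptic there, and
difference quotients give $w\in W^{2,2}_{loc}(2Q)$. Each $\pa_kw$ solves
$$\nabla\cdot\big(\pa_\xi S_H(x,\nabla w)\nabla\pa_kw\big)
=\nabla\cdot\big(f\otimes e_k-(\pa_{x_k}S_H)(x,\nabla w)\big).$$
The coefficients are positive definite and H\"older continuous, and the last term
in brackets is bounded. The interior $L^q$ gradient estimate for linear systems in
divergence form \cite[Ch.\,7]{GM} gives the second claim.\qed

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, {\it Regularity for minimizers of
non-quadratic functionals: the case $1<p<2$}, J. Math. Anal. Appl., {\bf140}
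(1989), 115--135.

\bibitem{BDN} L. Behn, L. Diening and S. Nowak, {\it On gradient regularity of
$p$-harmonic functions and the $C^{p'}$-conjecture}, arXiv:2612.21231.

\bibitem{BC} H. Beir\~ao da Veiga and F. Crispo, {\it On the global $W^{2,q}$
regularity for nonlinear $N$-systems of the $p$-Laplacian type in $n$ space
variables}, Nonlinear Anal., {\bf75} (2012), 4346--4354.

\bibitem{BeCr} Ph. B\'enilan and M.G. Crandall, {\it Regularizing effects of
homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns
Hopkins Univ. Press, 1981, 23--39.

\bibitem{CP} L.A. Caffarelli and I. Peral, {\it On $W^{1,p}$ estimates for elliptic
equations in divergence form}, Comm. Pure Appl. Math., {\bf51} (1998), 1--21.

\bibitem{CDB} Y.Z. Chen and E. DiBenedetto, {\it Boundary estimates for solutions
of nonlinear degenerate parabolic systems}, J. Reine Angew. Math., {\bf395} (1989),
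102--131.

\bibitem{CiaMa} A. Cialdea and V. Maz'ya, {\it Criteria for the $L^p$-dissipativity
of systems of second order differential equations}, Ric. Mat., {\bf55} (2006),
233--265.

\bibitem{CiMa} A. Cianchi and V. Maz'ya, {\it Second-order regularity for parabolic
$p$-Laplace problems}, arXiv:1810.08153.

\bibitem{CGM} F. Crispo, C.R. Grisanti and P. Maremonti, {\it Singular
$p$-Laplacian parabolic system in exterior domains: higher regularity of solutions
and related properties of extinction and asymptotic behavior in time}, Ann. Sc.
Norm. Super. Pisa Cl. Sci., {\bf19} (2019), 913--949.

\bibitem{CM} F. Crispo and P. Maremonti, {\it Higher regularity of solutions to the
singular $p$-Laplacean parabolic system}, Adv. Differential Equations, {\bf18}
(2013), 849--894. Theorem numbers refer to arXiv:1209.1038.

\bibitem{DB} E. DiBenedetto, {\it Degenerate Parabolic Equations}, Springer, 1993.

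\bibitem{DSV} L. Diening, B. Stroffolini and A. Verde, {\it Everywhere regularity
of functionals with $\varphi$-growth}, Manuscripta Math., {\bf129} (2009),
449--481.

\bibitem{GM} M. Giaquinta and L. Martinazzi, {\it An Introduction to the Regularity
Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni
della Normale, 2012.

\bibitem{LL} S.-C. Lee and T. Lee, {\it The $C^{p'}$-regularity conjecture near
$p=2$}, arXiv:2609.09966.

\bibitem{Lions} J.-L. Lions, {\it Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{Oh} J. Oh, {\it Sharp regularity of $p$-harmonic functions near $p=2$},
arXiv:2612.13058.

\bibitem{Pi} G. Pisier, {\it Probabilistic methods in the geometry of Banach
spaces}, in Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{Sch} W. Schlag, {\it Schauder and $L^p$ estimates for parabolic systems
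via Campanato spaces}, Comm. Partial Differential Equations, {\bf21} (1996),
1141--1175.

\bibitem{STU} A. Sobral, E.V. Teixeira and J.M. Urbano, {\it
Qualitative-to-quantitative regularity for degenerate equations},
arXiv:2610.13137.

\end{thebibliography}
\end{document}
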